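\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\FP}{\mathtt{FP}}
\newcommand{\PD}[2]{\operatorname{PD}^{#1}_{#2}}
\newcommand{\Z}{\mathbb{Z}}

\title[Isoperimetric inequalities for Poincar\'e duality groups]{A short proof of the isoperimetric alternative for Poincar\'e duality groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kielak and Kropholler that a non-amenable Poincar\'e duality group of dimension $n$ satisfies a linear homological isoperimetric inequality in dimension $n-1$, and is Gromov hyperbolic when $n=2$. The proof works over every non-zero ring and needs neither an involution nor an orientation.
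\end{abstract}

\maketitle

\section{Introduction}

By the work of Eckmann, M\"uller and Linnell \cite{EM,EL}, the Poincar\'e duality groups of dimension $2$ over $\Z$ are exactly the fundamental groups of closed aspherical surfaces. Over a field, Bowditch \cite{Bow} proved that such groups are virtually surface groups. These proofs are substantial, and Kielak and Kropholler \cite{KK} found a much quicker way to obtain part of the picture: they showed that non-amenability forces a linear isoperimetric inequality, and hence hyperbolicity. The purpose of this note is to simplify both steps of their argument. We prove the following, where $R$ is any non-zero associative ring with unit.

\begin{thm}\label{A}
A non-amenable Poincar\'e duality group of dimension $n\geqslant 1$ over $R$ satisfies a linear $R$-homological isoperimetric inequality in dimension $n-1$.
\end{thm}

\begin{thm}\label{B}
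A Poincar\'e duality group of dimension $2$ over $R$ is either amenable or non-elementary hyperbolic.
\end{thm}

These are Theorems 3.3 and 1.3 of \cite{KK}, where it is assumed in addition that $R$ is commutative, or that $R$ is a $*$-ring and the group is oriented.

The proof of Theorem \ref{A} in \cite{KK} dualises a resolution, uses the involution to return to left modules, and twists by the orientation character; the case $n=1$ is handled separately through Dunwoody's theorem. We keep the idea of applying F\o lner's criterion to a support, but none of these steps. To each boundary we attach one finite subset of the group, and a single identity between cocycles shows that this subset has small F\o lner boundary.

The longer part of the proof of Theorem \ref{B} in \cite{KK} is the passage from the linear inequality to hyperbolicity, which for $R=\Z$ goes back to Gersten \cite{Ger}. It adapts \cite[Theorem III.H.2.9]{BH}: a thick triangle is cut down to a hexagon or a quadrilateral, and in each case layers of cells are built along the sides and further cells are found in the middle. Milizia, Petrosyan, Sisto and Vankov \cite{MPSV} use the same scheme for real chains. The result of \cite{KK} is used by Bader, Kropholler and Vankov \cite{BKV}, and its method is extended to coarse Poincar\'e duality spaces by Heim and Thomas \cite{HT}. Here we leave the triangle intact and count the cells of a least filling in balls around one point. This count grows at most linearly with the radius, but it grows at least quadratically for as long as the ball meets only one side.

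Comparing upper and lower bounds for fillings in balls is an idea from geometric measure theory. The closest precedents we know are the slim simplex theorem of Kleiner and Lang \cite[Theorem 1.1]{KL} and the density estimates of Goldhirsch and Lang \cite[Section 5]{GL}. These concern integral currents and rest on a sub-Euclidean isoperimetric inequality. In our setting the upper bound reduces to a three-line argument about a bounded sequence of integers. The use of a splitting to control fillings in the top dimension is also familiar, from \cite{Ger} and \cite{BKV}.

Beyond elementary homological algebra, the proofs of the two theorems use only F\o lner's criterion and the definition of hyperbolicity by slim triangles. We do not revisit the further application in \cite{KK}, in which Theorem \ref{B} is combined with the convergence group theorem to recover the classification over $\Z$ in the orientable case.

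\section{Homological isoperimetric inequalities}

Modules are left modules unless we say otherwise, and $G$ acts trivially on $R$. For $x\in RG$ we write $|x|$ for the size of the support of $x$. For an element of a free $RG$-module with a chosen basis, $|x|$ is the sum of these numbers over the coordinates. Similarly, for a cellular chain with coefficients in $R$, it is the number of cells with non-zero coefficient.

If $C$ is a free $RG$-module with a chosen finite basis and $\psi\colon C\to RG$ is a homomorphism, let $\|\psi\|$ be the largest value of $|\psi(e)|$ on a basis element $e$. Then
\begin{equation}\label{bounded}
|\psi(x)|\leqslant \|\psi\|\,|x| \qquad\text{for all } x\in C.
\end{equation}

The next definition is that of \cite{KK}.

\begin{dfn}
A projective resolution $C_\bullet$ of the $RG$-module $R$ is \emph{$k$-admissible} if $C_k$ and $C_{k+1}$ are free with chosen finite bases. It satisfies a \emph{linear isoperimetric inequality in dimension $k$} if there is a constant $\kappa$ such that each $b\in\partial C_{k+1}$ can be written as $b=\partial p$ with $|p|\leqslant\kappa|b|$. When such a resolution exists, $G$ is said to satisfy a \emph{linear $R$-homological isoperimetric inequality in dimension $k$}.
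\end{dfn}

We will use F\o lner's criterion \cite{Fol} in the following form. If $G$ is non-amenable and $S$ is a finite generating set, then there is $\lambda>0$ such that
\begin{equation}\label{folner}
|F|\leqslant\lambda\sum_{s\in S}|Fs\smallsetminus F| \qquad\text{for every finite } F\subseteq G.
\end{equation}

\section{Poincar\'e duality groups}

Right multiplication on the coefficients makes $H^k(G;RG)$ a right $RG$-module, and in particular a right $R$-module.

\begin{dfn}
A group $G$ is a \emph{Poincar\'e duality group of dimension $n$ over $R$}, or a \emph{$\PD nR$ group}, if it is of type $\FP$ over $R$, the module $H^k(G;RG)$ vanishes for $k\neq n$, and $H^n(G;RG)\cong R$ as a right $R$-module.
\end{dfn}

In \cite{KK} the right action is converted into a left action by means of the involution, so the groups considered there are $\PD nR$ groups in this sense.

We recall some standard facts; see \cite[Chapter VIII]{Br}. A group of type $\FP$ over $R$ is finitely generated and has a resolution of $R$ by finitely generated free modules. Such a resolution is $k$-admissible for every $k$. Moreover, a $\PD nR$ group has $\cd_R G\leqslant n$. Indeed, suppose that $P_\bullet$ is a resolution of length $\ell>n$ by finitely generated projectives. As $H^\ell(G;RG)=0$, the dual of $P_\ell\to P_{\ell-1}$ is onto, and so it splits. Hence $P_\ell\to P_{\ell-1}$ is a split injection, and the resolution can be shortened.

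Theorem \ref{A} is therefore a special case of the following.

\begin{thm}\label{linear}
Let $n\geqslant 1$ and let $G$ be a finitely generated non-amenable group with $\cd_R G\leqslant n$. If $H^n(G;RG)$ is finitely generated as a right $R$-module, then every $(n-1)$-admissible resolution $C_\bullet$ satisfies a linear isoperimetric inequality in dimension $n-1$.
\end{thm}

\begin{proof}
Put $B=\partial C_n\subseteq C_{n-1}$. Since $\cd_RG\leqslant n$, the module $B$ is projective, so $\partial\colon C_n\to B$ has a section $\sigma$. The resolution $0\to B\to C_{n-1}\to\dots\to C_0$ of $R$ gives
\[
H^n(G;RG)=\Hom_{RG}(B,RG)\big/\big\{\psi|_B : \psi\in\Hom_{RG}(C_{n-1},RG)\big\}.
\]
List the coordinates of $\sigma$, and extend this list to $\phi_1,\dots,\phi_m\in\Hom_{RG}(B,RG)$ whose classes generate $H^n(G;RG)$ over $R$. Fix a finite generating set $S$ of $G$. For each $i$ and each $s\in S$, the class of $\phi_i s$ is an $R$-linear combination of these classes. Thus there are $r_{ijs}\in R$ and homomorphisms $\psi_{is}\colon C_{n-1}\to RG$ such that
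\begin{equation}\label{identity}
\phi_i(b)\,s=\sum_j\phi_j(b)\,r_{ijs}+\psi_{is}(b)\qquad\text{for all } b\in B.
\end{equation}

Given $b\in B$, let $F=\bigcup_i\supp\phi_i(b)$. The sum over $j$ in \eqref{identity} is supported in $F$, and so
\[
Fs\smallsetminus F\subseteq\bigcup_i\supp\psi_{is}(b).
\]
Every coordinate of $\sigma(b)$ is also supported in $F$. By \eqref{folner} and \eqref{bounded},
\[
|\sigma(b)|\leqslant m|F|\leqslant m\lambda\sum_{i,s}|\psi_{is}(b)|\leqslant \Big(m\lambda\sum_{i,s}\|\psi_{is}\|\Big)|b|.
\]
Since $\partial\sigma(b)=b$, this is the required inequality.
\end{proof}

\section{Dimension $2$}

Distances in a $2$-complex are measured in its $1$-skeleton, where every edge has length $1$. Recall that a connected graph is Gromov hyperbolic if its geodesic triangles are uniformly slim, and that it suffices to consider triangles whose corners are vertices.

\begin{prop}\label{slim}
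Let $N$ and $\kappa$ be positive integers, and let $X$ be a connected $2$-complex whose $2$-cells are attached along edge loops of length at most $N$. Suppose that every $1$-cycle $c$ over $R$ bounds a $2$-chain $p$ with $|p|\leqslant\kappa|c|$. Then, in any geodesic triangle with corners at vertices, each vertex of a side is at distance less than $7\kappa N^2$ from the union of the other two sides. In particular, the $1$-skeleton of $X$ is Gromov hyperbolic.
\end{prop}

\begin{proof}
Put $K=\kappa N$, and suppose that a vertex $v$ on a side $\gamma$ of such a triangle is at distance at least $7KN$ from the other two sides. Let $c$ be the $1$-cycle obtained by going once around the triangle, and choose a $2$-chain $p$ with $\partial p=c$ and $|p|$ as small as possible.

For $j\geqslant 0$, let $V_j$ be the set of vertices at distance less than $jN$ from $v$. Let $c_j$ and $p_j$ be the restrictions of $c$ and $p$ to the cells that have a vertex in $V_j$, and put $a_j=|p_j|$. Thus $0=a_0\leqslant a_1\leqslant\dots\leqslant|p|$. We first show that
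\begin{equation}\label{cut}
|c_j-\partial p_j|\leqslant N(a_j-a_{j-1})\qquad\text{for all } j\geqslant 1.
\end{equation}
If an edge has a vertex in $V_j$, then so does every $2$-cell containing it, and so the edge has the same coefficient in $\partial p_j$ as in $\partial p=c$. It therefore does not occur in $c_j-\partial p_j$. If an edge has no vertex in $V_j$, then it occurs neither in $c_j$ nor in $\partial p_{j-1}$, because the cells of $p_{j-1}$ have all their vertices in $V_j$. Hence the support of $c_j-\partial p_j$ lies in that of $\partial(p_j-p_{j-1})$, which proves \eqref{cut}.

\smallskip
\noindent\textbf{Lower bound.}
Let $1\leqslant j\leqslant 7K$. The other two sides, which contain the endpoints of $\gamma$, avoid $V_j$. So $c_j$ is the segment of $\gamma$ of length $2jN$ centred at $v$, running from $x$ to $y$, say. The chain $c_j-\partial p_j$ has boundary $y-x$. On each connected component of the support of a $1$-chain, the coefficients of its boundary add up to zero. As $1\neq0$ in $R$, the support of $c_j-\partial p_j$ connects $x$ to $y$, and so has at least $d(x,y)=2jN$ edges. Now \eqref{cut} gives $a_j-a_{j-1}\geqslant 2j$, and summing over $j$ yields
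\begin{equation}\label{lower}
a_{7K}\geqslant 7K(7K+1)=49K^2+7K.
\end{equation}

\smallskip
\noindent\textbf{Upper bound.}
Let $j\geqslant1$ be arbitrary. We have $a_j\leqslant\kappa|\partial p_j|$, since otherwise we could replace the part $p_j$ of $p$ by a smaller chain with the same boundary. Each side of the triangle is a geodesic, so at most $2jN$ of its edges lie in the closed ball of radius $jN$ about $v$. Thus $|c_j|\leqslant 6jN$, and \eqref{cut} gives
\begin{equation}\label{growth}
a_j\leqslant K(6j+a_j-a_{j-1}).
\end{equation}
We claim that $a_j\leqslant 6K(j+1+K)$ for all $j\geqslant 0$. If not, then, the sequence being bounded, there is a largest $j$ for which this fails. For this $j$ we have $a_{j+1}-a_j<6K$, and then \eqref{growth} gives $a_j\leqslant a_{j+1}<K\big(6(j+1)+6K\big)$, contrary to the choice of $j$. This proves the claim.

In particular $a_{7K}\leqslant 48K^2+6K$, which contradicts \eqref{lower}.
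\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $G$ be a non-amenable $\PD2R$ group, and let $\Gamma$ be its Cayley graph for a finite generating set. The module of $1$-cycles of $\Gamma$ over $R$ is spanned by edge loops. By Schanuel's lemma it is finitely generated over $RG$, since $G$ is of type $\FP$. Hence finitely many edge loops generate it. Attach a free $G$-orbit of $2$-cells along the translates of each of these loops, and call the resulting complex $X$. Then
\[
C_2(X;R)\to C_1(X;R)\to C_0(X;R)\to R\to0
\]
is exact and extends to a $1$-admissible resolution. By Theorem \ref{linear}, the complex $X$ satisfies the hypothesis of Proposition \ref{slim}, and so $G$ is hyperbolic. It is non-elementary because virtually cyclic groups are amenable.
\end{proof}

As in \cite{KK}, the Tits alternative follows.

\begin{cor}[Tits alternative]
Every subgroup of a $\PD2R$ group is amenable or contains a free group of rank $2$. In particular, the two cases of Theorem \ref{B} exclude each other.
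\end{cor}

\begin{proof}
Amenability passes to subgroups. A subgroup of a hyperbolic group is virtually cyclic or contains a free group of rank $2$ \cite[Chapter 8, Theorem 37]{GH}, and in the latter case it is not amenable.
\end{proof}

\begin{rmk}
The vanishing of $H^k(G;RG)$ for $k<n$ was never used. The proof of Theorem \ref{B} applies to every group of type $\FP$ over $R$ such that $\cd_RG\leqslant2$ and $H^2(G;RG)$ is finitely generated as a right $R$-module.
\end{rmk}

\end{document}
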